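# Buy-many mechanisms versus item pricing: the sharp gap, and how many purchases it takes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chawla, Teng and Tzamos proved that a mechanism for $n$ items that is immune to arbitrarily many repeat purchases earns at most $O(\log n)$ times the best item-pricing revenue. We show that the worst-case ratio is $\ln n+\ln\ln n+O(1)$. We also show that immunity to a bounded number of purchases is enough. For adaptive buyers with arbitrary valuations, $\tilde O(n^2)$ purchases force the ratio down to $\ln n+\ln\ln n+1+o(1)$, and the exponent 2 is optimal. For additive buyers, $2\lceil\sqrt n\rceil$ non-adaptive purchases force a logarithmic ratio and $\sqrt n/4$ do not. Two purchases already force a finite ratio, which answers a question of Assadi, Kher, Li and Schvartzman.

## 1. Model and results

There are $n\ge2$ items and one buyer. His type is a monotone valuation $v:2^{[n]}\to\mathbb R_{\ge0}$ with $v(\emptyset)=0$, drawn from an arbitrary distribution. Write $V=v([n])$.

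An *option* is a lottery $\lambda$ over sets of items, together with a price $p\ge0$. Its marginals are $x_j=\Pr_{S\sim\lambda}[j\in S]$. A *mechanism* is a possibly infinite menu of options that contains the free empty option, together with a measurable assignment of an option to each type. A type's utility from his assigned option is $u=\mathbb E_{S\sim\lambda}v(S)-p$.

Let $\mathrm{Rev}$ be the expected payment. Let $\mathrm{SRev}$ and $\mathrm{BRev}$ be the optimal revenues of item pricing and grand-bundle pricing, with ties broken for the seller. We assume $\mathrm{SRev}<\infty$.

A buyer who buys several options pays the sum of their prices and receives the union of independent draws. Following [1], a mechanism is **buy-$k$** if no type gets utility above his $u$ from a multiset of at most $k$ options. It is **adaptively buy-$k$** if this remains true when he sees each draw before choosing the next purchase. The case $k=\infty$ means that the condition holds for every $k$. The Sybil-proof pricings of [4] are buy-$\infty$, and the adaptively Sybil-proof ones are adaptively buy-$\infty$.

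We study the supremum of $\mathrm{Rev}/\mathrm{SRev}$ over three classes:

- $G(n,k)$: buy-$k$ mechanisms, arbitrary valuations.
- $G^{\rm ad}(n,k)$: adaptively buy-$k$ mechanisms, arbitrary valuations.
- $G^{+}(n,k)$: buy-$k$ mechanisms, additive valuations.

All three are nonincreasing in $k$. Let $\rho=\rho_n$ be the root larger than 1 of
$$\rho=1+\ln(n\rho).$$
Then $\rho_n>2$ and $\rho_n=\ln n+\ln\ln n+1+o(1)$.

### Previous results

For $k=1$ the gap is infinite, even for two items and additive values [3, 6].

For $k=\infty$, Briest et al. [3] proved a $\Theta(\log n)$ gap for unit-demand buyers. The main theorem of Chawla, Teng and Tzamos [4] extends the upper bound to all valuations. Their proof gives $4\ln n+O(1)$, and $2\ln(2n)$ in the adaptive case. Tuning one parameter in their adaptive proof gives $\rho_n$, so I do not count that special case as new. The valuation $v(S)=\sum_{i\le|S|}1/i$ gives the lower bound $\ln n+O(1)$ [2]. Later work treats several buyers [5], but to my knowledge does not improve the single-buyer factor.

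For finite $k$, the best results I know are those of Assadi et al. [1]. For additive buyers they prove $\mathrm{Rev}\le O(n^2)\,\mathrm{BRev}$ when $k\ge n$, and a gap of $\exp(\Omega(n^{\varepsilon}))$ when $k\le n^{1/2-\varepsilon}$. For monotone buyers and lotteries that allocate items independently, they prove $\mathrm{Rev}\le O(n^22^n)\,\mathrm{BRev}$ when $k\ge n$. They ask for which $k$ the gap is finite, and leave $1<k<n$ open.

### New results

**Theorem 1 (the sharp gap).**
$$\rho_n-O(1/\ln n)\le G(n,\infty)\le\rho_n+3 .$$
The lower bound uses additive values and a grand-bundle price. It therefore holds for Sybil-proof pricings, and for $G$, $G^{\rm ad}$ and $G^+$ at every $k$.

**Theorem 2 (boundedly many purchases, arbitrary valuations).**

(a) For $k>n$, $\;G^{\rm ad}(n,k)\le\rho_n+O(n^2\ln^3k/k)$. Hence for every $k\ge n^2\ln^4n$,
$$G^{\rm ad}(n,k)=\ln n+\ln\ln n+1+o(1).$$

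(b) For $k>n$, $\;G^{\rm ad}(n,k)=\Omega\big(n^2/(k\ln^3n)\big)$.

(c) Adaptivity is necessary in (a): $G(n,k)\ge\exp(2^{\Omega(n)})$ for $k\le2^{n/4}$.

**Theorem 3 (additive valuations).** $G^+(n,k)$ is finite for all $k\ge2$. Moreover:

(a) If $k\ge n$, then $G^+(n,k)\le\rho_n$.

(b) If $k\ge2\lceil\sqrt n\rceil$, then $G^+(n,k)=\Theta(\log n)$, and also $\mathrm{Rev}\le O(n\log n)\,\mathrm{BRev}$.

(c) If $k\le\sqrt n/4$, then $G^+(n,k)\ge\sqrt n/8$.

(d) If $2\le k\le\sqrt n/4$, then $\exp(\Omega(n/k^2))\le G^+(n,k)\le\exp(O(n\ln k/k^2))$.

Asymptotic statements are for $n\to\infty$, uniformly in $k$. The additive constant in Theorem 1 and the logarithmic factors in Theorems 2 and 3(d) remain undetermined.

## 2. Tools

For item prices $q\in[0,\infty]^n$, put $q(T)=\sum_{j\in T}q_j$ and $U_v(q)=\max_T\,(v(T)-q(T))$. We use the convention $0\cdot\infty=0$. Throughout, $\ell=1/(n\rho)$, so $\ln(1/\ell)=\rho-1$.

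Part (i) of the next lemma is the scaling lemma of [4], which builds on [3].

**Lemma 4.** Let $0<a<b<\infty$.

(i) $\mathbb E_v[U_v(aq)-U_v(bq)]\le\ln(b/a)\,\mathrm{SRev}$.

(ii) $\int_a^b\Pr[V>t]\,dt\le\ln(nb/a)\,\mathrm{SRev}$. In particular, $\mathrm{BRev}\le2\ln(2n)\,\mathrm{SRev}$.

*Proof.* (i) The function $\alpha\mapsto U_v(\alpha q)$ is convex and piecewise linear. If its slope is $-\sigma_v(\alpha)$, the buyer pays $\alpha\sigma_v(\alpha)$ at prices $\alpha q$. Thus $\mathbb E\sigma_v(\alpha)\le\mathrm{SRev}/\alpha$. Integrate over $[a,b]$.

(ii) Let $W(t)$ be the utility when every item costs $t$. If $W(b)=0$, then $W(a/n)-W(b)\ge(V-a)^+$. If $W(b)>0$, a nonempty set is optimal at price $b$, so $W(a/n)-W(b)\ge b-a$. In both cases the difference is at least $(\min(V,b)-a)^+$. Apply (i). For the last claim take $a=b/2$. ∎

**Lemma 5 (greedy blocks).** Let $\mathcal A$ be a family of nonempty subsets of $[n]$, and let $c:\mathcal A\to[0,\infty]$. There are disjoint *blocks* in $\mathcal A$ with the following property. Label each item of a block $A$ by $c(A)$, and all other items by $\infty$. Then every $B\in\mathcal A$ contains an item with label at most $c(B)$.

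*Proof.* Repeatedly choose a member of $\mathcal A$ of least $c$ among those disjoint from all earlier choices. Every $B$ meets some block, and the first block $A$ that it meets has $c(A)\le c(B)$. ∎

## 3. Proof of Theorem 1

### Upper bound

The proof in [4] prices each item by its cheapest source. A non-adaptive buyer then pays a coupon-collector overhead to assemble a set. We avoid this overhead by using the classical proportionally fair (Nash bargaining) point.

Let $Y$ be the set of vectors $\sum_o\mu_ox(o)$, where $\mu\ge0$ is finitely supported on the menu and $\sum_o\mu_op(o)\le1$. This set is convex. Put $q_j=0$ if coordinate $j$ is unbounded on $Y$, and $q_j=\infty$ if it vanishes on $Y$. Let $I$ be the set of remaining items. Let $y^*$ maximize $\prod_{j\in I}y_j$ over the closure of the projection of $Y$ to $I$. That closure is compact, convex and contains a positive vector, so $y^*>0$. Put $q_j=1/y^*_j$ for $j\in I$.

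First-order optimality gives $\sum_{j\in I}y_j/y_j^*\le|I|$ for all $y\in Y$. An option with $p>0$ has $x/p\in Y$, and an option with $p=0$ allocates only items with $q_j=0$. So every option satisfies $\sum_jq_jx_j\le np$. Averaging over a type's own lottery gives
$$U_v(\ell q)\ge u+(1-1/\rho)\,p.\tag{1}$$

There are points $y^{(m)}\in Y$ with $y^{(m)}_j\to1/q_j$ for all $j$. To obtain them, approach $y^*$, and mix in, with weight $1/m$, a point whose unbounded coordinates all exceed $m^2$.

Let $\mu$ represent $y^{(m)}$, and let $C>0$. Buy an independent $\mathrm{Poisson}(C\mu_o)$ number of copies of each option $o$, and call the resulting set $X_m$. This strategy is a mixture of finite multisets and has expected cost at most $C$. Hence
$$u\ge\mathbb E\,v(X_m)-C,\qquad\Pr[j\notin X_m]=e^{-Cy_j^{(m)}}.\tag{2}$$

Fix $v$. Let $1=\alpha_0<\alpha_1<\dots<\alpha_r=\infty$ delimit the linear pieces of $U_v(\alpha q)$ on $[1,\infty)$. Let $T_i$ be optimal on the $i$th piece, and put $\sigma_i=q(T_i)$. Then $\sigma_1>\dots>\sigma_r=0$ and
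$$v(T_i)-v(T_{i+1})=\alpha_i(\sigma_i-\sigma_{i+1})\qquad(i<r).$$
Put $\Lambda=\int_1^\infty\sigma_v(\alpha)\,d\alpha/\alpha$. Since $\sigma_v$ is nonincreasing, $\Lambda\ge\sigma_i\ln\alpha_i$ for $i<r$.

Take any $C>\sigma_1+\Lambda$. The function $w\mapsto e^{-C/w}/w$ increases on $(0,C]$. So for $i<r$,
$$\limsup_m\Pr[T_i\not\subseteq X_m]\le\sum_{j\in T_i:\,q_j>0}e^{-C/q_j}\le e^{-C/\sigma_i}\le\frac1{e\alpha_i}.$$
Also $\Pr[T_r\not\subseteq X_m]\to0$. Considering the first $T_i$ contained in $X_m$, if there is one, shows that
$$v(X_m)\ge v(T_1)-\sum_{i<r}\mathbf 1[T_i\not\subseteq X_m]\,\alpha_i(\sigma_i-\sigma_{i+1})-\mathbf 1[T_r\not\subseteq X_m]\,v(T_r).$$
Thus $\liminf_m\mathbb E\,v(X_m)\ge v(T_1)-\sigma_1/e$. Let $C\downarrow\sigma_1+\Lambda$ in (2). Since $U_v(q)=v(T_1)-\sigma_1$, we get
$$U_v(q)\le u+\Lambda+\sigma_1/e.\tag{3}$$

The set $T_1$ is optimal at prices $q$, so $\mathbb E_v\sigma_1\le\mathrm{SRev}$. Also $\mathbb E_v\Lambda\le\mathrm{SRev}\int_1^\infty\alpha^{-2}d\alpha=\mathrm{SRev}$. Now (1), (3) and Lemma 4(i) give
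$$(1-1/\rho)\,\mathrm{Rev}\le\big((\rho-1)+1+1/e\big)\,\mathrm{SRev}.$$
Since $\rho>2$, it follows that $\mathrm{Rev}\le(\rho+3)\,\mathrm{SRev}$.

### Lower bound

We use a theorem of Wang and Wang [8]:

> Let $F$ have a monotone density on its support $[a,b]$, and let its mean $\mu$ satisfy $a+\frac{b-a}n\le\mu\le b-\frac{b-a}n$. Then there are random variables $X_1,\dots,X_n$, each with law $F$, whose sum is almost surely $n\mu$.

Let $n$ be large enough that $\rho\ge5$, and put $b=n(\rho-3)$. Then
$$\ln b=\rho-1+\ln(1-3/\rho)\ge\rho-2=1+b/n .$$
Let $F$ have density proportional to $t^{-2}$ on $[1,b]$. Its mean is $\mu=\frac{b\ln b}{b-1}\ge1+b/n$. Also $\mu\le(1+b)/2$, because the density decreases. So the theorem supplies a vector $X$ with constant sum $P=n\mu\ge b$.

Put $\pi=1/(1+\ln b)$. The buyer is additive. With probability $1-\pi$ his item values are $X$. Otherwise one uniformly random item has value $P$ and the rest have value 0. The grand-bundle price $P$ earns $P$.

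Let $c=(1-\pi)b/(b-1)=\pi P/n$. For $1\le t\le b$,
$$\Pr[v_j\ge t]=c/t-c/b+c/P\le c/t .$$
For $b<t\le P$ this probability is $c/P\le c/t$. Prices below 1 or above $P$ are no better. Hence $\mathrm{SRev}\le nc=\pi P$, and the ratio is at least $1+\ln b=\rho+\ln(1-3/\rho)$. ∎

## 4. Proof of Theorem 2(a)

Fix an adaptively buy-$k$ mechanism with $k>n$. For each type put $z(T)=v(T)-u$. A draw $S$ from his own lottery has $\mathbb E\,z(S)=p$.

**Lemma 6.** Suppose a strategy makes at most $k-1$ purchases, has expected cost $C$, and obtains all of $T$ with probability at least $\delta>0$. Then $z(T)\le C/\delta$ for every type.

*Proof.* Run the strategy, obtaining $X$. If $v(X)<u$, also buy the assigned option. The expected utility is at least $\mathbb E\max(v(X),u)-C$, and it is at most $u$. So $\delta z(T)\le\mathbb E\,z(X)^+\le C$. ∎

With few purchases the buyer cannot reproduce rare outcomes. The next lemma shows that such outcomes account for little revenue. For a type with option $(\lambda,p)$, define
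$$f_v(t)=\Pr_{S\sim\lambda}[z(S)>t],\qquad R_v(\varepsilon)=\int_{p/2}^\infty\min(\varepsilon,f_v(t))\,dt .$$
Every event $E$ of probability at most $\varepsilon$ satisfies
$$\mathbb E[z(S)\mathbf 1_E]\le\int_0^\infty\min(\varepsilon,f_v(t))\,dt\le\varepsilon p/2+R_v(\varepsilon).\tag{4}$$

**Lemma 7.** For $0<\varepsilon\le1$, $\;\mathbb E_vR_v(\varepsilon)\le n\varepsilon\ln(3en^2/\varepsilon)\,\mathrm{SRev}$.

*Proof.* Fix $y\in(0,\varepsilon)$ and put $\eta=y/n$. Let $a_j$ be the infimum price of an option with $x_j\ge\eta$. Number the items so that $a_1\le a_2\le\cdots$. Put $g_0=0$, and put $g_j=(g_{j-1}+a_j)/\eta$ whenever $a_j<\infty$.

We claim that $z([j])\le g_j$ for every type. Fix $\xi>0$. For each $i\le j$ choose an option of price at most $a_i+\xi$ that delivers item $i$ with probability $\pi_i\ge\eta$. Buy these in order, stopping as soon as one fails to deliver its item. Lemma 6 gives
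$$z([j])\le\sum_{i\le j}\frac{a_i+\xi}{\pi_i\cdots\pi_j}\le\sum_{i\le j}(a_i+\xi)\,\eta^{-(j-i+1)}.$$
Letting $\xi\to0$ proves the claim.

Suppose $t>p/2$ and $f_v(t)>y$. The probability that a draw from $\lambda$ contains an item of marginal below $\eta$ is at most $y$. So some set $S$ has $z(S)>t$ and consists of items of marginal at least $\eta$. This set is nonempty, since $z(\emptyset)\le0$. For $j=\max S$ we have $a_j\le p<2t$ and $t<g_j$.

Let $i\le j$ be the least index with $t<g_i$. Then $g_{i-1}\le t$ and $a_i<2t$, so $g_i\le3t/\eta$. Thus $t\in[\eta g_i/3,g_i]$. Also $t<V$.

These at most $n$ intervals do not depend on the type. By Lemma 4(ii), the expected Lebesgue measure of $\{t>p/2:f_v(t)>y\}$ is at most $n\ln(3n^2/y)\,\mathrm{SRev}$. Integrate over $y\in(0,\varepsilon)$. ∎

Taking $\varepsilon=1$ in (4) and Lemma 7 gives $\mathrm{Rev}\le2n\ln(3en^2)\,\mathrm{SRev}$. From now on let
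$$\gamma=\frac{2n\ln k}{k},\qquad\varepsilon=\gamma\ln k,\qquad h=\frac1{1-n/k}.$$
If $\varepsilon>1/2$, the bound just obtained proves the theorem. So assume $\varepsilon\le1/2$, which implies $k\ge4n$.

**Lemma 8.** There are item prices $q$ such that:

(i) $U_v(hq)\le u$ for every type.

(ii) Every option satisfies $\sum_j(x_j-p/q_j)^+\le\varepsilon$, where $p/0=\infty$.

*Proof.* For nonempty $A$, let $c(A)$ be the infimum of $p/\theta$ over options with $\theta:=\min_{j\in A}x_j\ge\gamma/|A|$. Let $q_j$ be the labels given by Lemma 5.

(i) Let $q(T)<\infty$ and $\xi>0$. For each block $A$ that meets $T$, choose an option as above with $p/\theta\le c(A)+\xi$. Buy it until all of $T\cap A$ has appeared, but at most $\lceil\ln k/\theta\rceil$ times. The total number of purchases is at most
$$n\ln k/\gamma+n=k/2+n\le k-1.$$
Each item of $T$ is missed with probability at most $1/k$. Block $A$ uses at most $|T\cap A|/\theta$ purchases in expectation, so the expected total cost is at most $q(T)+n\xi$. Lemma 6, with $\xi\to0$, gives $z(T)\le hq(T)$.

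(ii) Fix an option and $\theta\in(0,1]$, and let $B_\theta=\{j:x_j\ge\theta,\ q_j>p/\theta\}$. If $|B_\theta|\ge\gamma/\theta$, then $c(B_\theta)\le p/\theta$, contradicting Lemma 5. Therefore
$$\sum_j(x_j-p/q_j)^+=\int_0^1|B_\theta|\,d\theta\le\int_0^1\min(n,\gamma/\theta)\,d\theta=\gamma\ln\frac{en}{\gamma}\le\varepsilon.\qquad∎$$

Fix a type and draw $S$ from his lottery. Mark each $j\in S$ with probability $(x_j-p/q_j)^+/x_j$. Let $E$ be the event that some item is marked. Then $\Pr[E]\le\varepsilon$ and $\Pr[j\in S,\ E^c]\le\min(x_j,p/q_j)$. Hence $\mathbb E[q(S)\mathbf 1_{E^c}]\le np$.

The number $\Delta_v=U_v(\ell q)-U_v(hq)$ is nonnegative. By Lemma 8(i), it is also at least $z(S)-\ell q(S)$ for every $S$. Using (4),
$$\Delta_v\ge\mathbb E\big[(z(S)-\ell q(S))\mathbf 1_{E^c}\big]\ge(1-1/\rho-\varepsilon/2)\,p-R_v(\varepsilon).$$
Lemmas 4(i) and 7 now give
$$\frac{\mathrm{Rev}}{\mathrm{SRev}}\le\frac{\rho-1+\ln h+n\varepsilon\ln(3en^2/\varepsilon)}{1-1/\rho-\varepsilon/2}.$$
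The denominator is at least $1/4$. So the right side is
$$\rho+O(\rho\varepsilon+n/k+n\varepsilon\ln k)=\rho+O(n^2\ln^3k/k).\qquad∎$$

## 5. Upper bounds for additive buyers

Write $v_j=v(\{j\})$. Here $\mathrm{SRev}=\sum_jr_j$, where $r_j=\sup_t\,t\Pr[v_j\ge t]$.

### Proof of Theorem 3(a)

For $t\ge0$ let $\varphi_j(t)=\sup(tx_j-p)$, the supremum being over the menu. This function is convex, nondecreasing and 1-Lipschitz, with $\varphi_j(0)=0$. Its right derivative is therefore the distribution function of a random variable $Q_j\in[0,\infty]$, and $\varphi_j(t)=\mathbb E(t-Q_j)^+$.

Buying one option for each item shows that $u\ge\sum_j\varphi_j(v_j)=\mathbb E_QU_v(Q)$. Using the type's own option in each supremum gives
$$\mathbb E_QU_v(\ell Q)=\sum_j\ell\varphi_j(v_j/\ell)\ge\sum_j(v_jx_j-\ell p)=u+(1-1/\rho)\,p .$$
Lemma 4(i) yields $(1-1/\rho)\,\mathrm{Rev}\le(\rho-1)\,\mathrm{SRev}$. ∎

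### Finiteness, and the upper bounds in Theorem 3(b) and 3(d)

Fix a buy-$k$ mechanism with $k\ge2$. Put
$$\kappa=\lfloor k/2\rfloor,\qquad s=\lceil n/\kappa\rceil,\qquad d=\lceil n/\kappa^2\rceil,\qquad M=2n+\sum_{i=1}^d\binom ni .$$

**Lemma 9.** For every $N\ge8n$ there are sets of *thresholds* $\Theta_1,\dots,\Theta_n\subseteq[0,\infty]$ with the following properties.

- $|\bigcup_j\Theta_j|\le M$, and each $|\Theta_j|\le3$ if $d=1$.
- Consider any type with $p>0$ and $V\le Np$. Call item $j$ *active* if $\Theta_j$ meets $[p/N^3,pN^3]$. Then the active items have total value at least $p/2$.

*Proof.* Let $q_j$ be the infimum of $p'/x'_j$ over options $(x',p')$ with $x_j'>0$. A type with option $(x,p)$ satisfies
$$q_jx_j\le p,\qquad v_j(1-x_j)\le q_j.\tag{5}$$
The second inequality holds because buying $(x',p')$ in addition to his own option adds value at least $v_j(1-x_j)x_j'$.

The *sure set* of an option is $\{j:x_j\ge1-1/(8N)\}$. Let $c(A)$ be the infimum price of an option whose sure set contains $A$. Apply Lemma 5 to the sets of size $s$, and call the labels $b_j$. There are at most $\kappa$ blocks. Define
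$$\Theta_j=\{q_j,b_j\}\cup\{c(A):j\in A,\ |A|\le d\}.$$
The bounds on the number of thresholds are immediate.

Fix a type as in the statement. Split his inactive items into $J$, those in the sure set of his option, and $J'$, the rest.

*Items of $J'$ contribute little.* For $j\in J'$, either $q_j>pN^3$ or $q_j<p/N^3$. By (5), the first case gives $x_j\le N^{-3}$ and the second gives $v_j\le8p/N^2$. Hence
$$\sum_{j\in J'}v_jx_j\le V/N^3+8np/N^2\le2p/N.$$

*Items of $J$ can be bought cheaply.* Those with $b_j<p/N^3$ lie in at most $\kappa$ blocks, each with $c<p/N^3$. The others have $b_j>p$. Every subset of $J$ has $c\le p$, so by Lemma 5 there are at most $s-1\le\kappa d$ of these others. Split them into at most $\kappa$ nonempty sets $A$ of size at most $d$. Each has $c(A)\le p$, and so $c(A)<p/N^3$ because its items are inactive.

Thus the sure sets of at most $\min(k,n)$ options, each of price below $p/N^3$, cover $J$. Buying these options shows that
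$$u\ge v(J)-V/(8N)-np/N^3\ge v(J)-p/8-p/N.$$
On the other hand,
$$u+p=\sum_jv_jx_j\le v(\text{active items})+v(J)+2p/N .$$
So the active items have value at least $p-p/8-3p/N\ge p/2$. ∎

If a nonnegative random variable $Z$ satisfies $t\Pr[Z\ge t]\le r$ for all $t$, then integrating its tail gives
$$\mathbb E\big[Z\,\mathbf 1[a\le Z\le b]\big]\le r\,(1+\ln(b/a)).\tag{6}$$
A type as in Lemma 9 has an active item and satisfies $p\le V\le Np$. So $V\in[\tau/N^3,\tau N^4]$ for some positive finite threshold $\tau$. By (6),
$$\mathbb E\big[V\,\mathbf 1[V\le Np]\big]\le M(1+7\ln N)\,\mathrm{BRev}.\tag{7}$$

Put $N_i=8n^22^i$. If $N_{i-1}p<V\le N_ip$, then $p<2V/N_i$. Applying (7) for each $i\ge1$ and summing gives
$$\mathrm{Rev}\le\mathbb E\big[p\,\mathbf 1[V\le N_0p]\big]+O(M\ln n/n^2)\,\mathrm{BRev}.\tag{8}$$
Bounding the first term by (7) as well, we obtain
$$\mathrm{Rev}\le O(M\ln n)\,\mathrm{BRev}\le O(M\ln^2n)\,\mathrm{SRev}.\tag{9}$$
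This proves finiteness for all $k\ge2$.

For (d), note that $M\le3(en/d)^d\le3k^{2d}$ and $d=O(n/k^2)$. The factor $\ln^2n$ is absorbed because $n\ln k/k^2\ge\frac12\ln n$ for $2\le k\le\sqrt n$.

For (b), we have $d=1$ and $M=3n$, so (9) gives the claim about $\mathrm{BRev}$. By Lemma 4(ii), the last term of (8) is $O(\mathrm{SRev})$. For the first term, apply Lemma 9 with $N=N_0$. The active items with $v_j\ge p/(4n)$ have total value at least $p/4$. Each of them has $v_j\in[\tau/N_0^4,\tau N_0^4]$ for some $\tau\in\Theta_j$. By (6),
$$\mathbb E\big[p\,\mathbf 1[V\le N_0p]\big]\le4\sum_j3(1+8\ln N_0)\,r_j=O(\ln n)\,\mathrm{SRev}.$$
The matching lower bound is in Theorem 1. ∎

## 6. Fewer purchases do not suffice

In these constructions, any leftover probability goes to the zero valuation.

### Proof of Theorem 2(b)

For large $n$ put
$$m=\lfloor n/4\rfloor,\quad s=\lceil\log_2n\rceil,\quad d=\lfloor m/s\rfloor,\quad r=\lfloor(d-1)/s\rfloor,\quad\varepsilon=\frac{d-1}{2ek}<1 .$$
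Use $2m$ items as *tokens* and $r$ further items as *keys*.

A type is a pair $(i,B)$. Its level $i\in[r]$ has probability $n^{-i}$, and $B$ is the set formed by $s$ independent uniform tokens. The type has value $n^i$ for any set that contains both key $i$ and $B$, and for any set with at least $m$ tokens. All other sets have value 0.

His option costs $\varepsilon n^i$. With probability $\varepsilon$ it *succeeds* and delivers key $i$ and $B$. Otherwise it delivers nothing. Thus $u=0$, and
$$\mathrm{Rev}=\varepsilon r=\Omega\big(n^2/(k\ln^3n)\big).$$

*The mechanism is adaptively buy-$k$.* Suppose type $(i,B)$ makes, in expectation, $a$ purchases at level $i$ and $b$ purchases at other levels. His expected cost is at least $\varepsilon(an^i+bn)$.

To obtain value he needs a success at level $i$, or at least $d$ successes at other levels. The first event has probability at most $\varepsilon a$. A first success at another level occurs with probability at most $\varepsilon b$. Given the history up to that success, $d-1$ further successes have probability at most
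$$\binom k{d-1}\varepsilon^{d-1}\le2^{-(d-1)}\le n^{-r}.$$
So his expected value is at most $\varepsilon(an^i+b)$, which does not exceed his cost.

*Item pricing earns at most 3.* Let $\mu$ be the $m$th smallest token price.

A type with $n^i<\mu$ pays only if all of $B$ is priced below $\mu$. Given his level, this has probability at most $2^{-s}\le1/n$. These levels contribute at most $r/n\le1$ in total.

Every type pays at most $\min(n^i,m\mu)$. So the remaining levels contribute at most
$$\sum_{i:\,n^i\ge\mu}\min(1,m\mu/n^i)\le1+m/n+m/n^2+\cdots\le2.\qquad∎$$

### The lower bounds in Theorem 3(c) and 3(d)

These sharpen the parameters in the cover-free-family approach of [1], which builds on [3, 6, 7]. Call a family $F_1,\dots,F_L$ of $s$-element sets *$k$-sparse* if all pairwise intersections have size at most $s/(2k)$. We use two standard families.

1. For a prime $Q\ge2k$, the $Q^2$ non-vertical lines of $\mathbb F_Q^2$ form a $k$-sparse family with $s=Q$.
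2. For every $s$ there is a $k$-sparse family with $L\ge e^{s/(4k)}$ on $8ks$ points. Indeed, by the Chernoff bound, a random word in $[8k]^s$ agrees with a given word in more than $s/(2k)$ places with probability at most $(e^3/4^4)^{s/(8k)}\le e^{-s/(4k)}$. Choose words greedily and take their graphs.

Take a $k$-sparse family on $m\le n$ items. Type $i$ has probability $2^{-i}$. He values each item of $F_i$ at $2^i/s$ and all other items at 0. Offer $F_i$ at price $2^{i-1}$.

Any $k$ other sets give him at most half of his value, so the mechanism is buy-$k$. It earns $L/2$. Pricing one item earns at most $2/s$, so the gap is at least $Ls/(4m)$.

The first family, with a prime $Q\in[\sqrt n/2,\sqrt n]$, gives $G^+\ge Q/4\ge\sqrt n/8$. This is (c).

The second family, with $s=\lfloor n/(8k)\rfloor\ge n/(16k)$, gives $32k\,G^+\ge e^{n/(64k^2)}$. By (c), $32k\le(G^+)^2$ for large $n$. The lower bound in (d) follows. ∎

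### Proof of Theorem 2(c)

Let $\mathcal W$ be the family of all $\lfloor n/2\rfloor$-element sets of items, and let $m=|\mathcal W|\ge2^n/(n+1)$. The second construction above, on the ground set $\mathcal W$, gives a $k$-sparse family $F_1,\dots,F_L\subsetneq\mathcal W$ with $L=\exp(\Omega(m/k^2))$.

Type $i$ has probability $2^{-i}$. He values a set at 0 if it is contained in a member of $F_i$, and at $2^i$ otherwise. His option delivers a uniformly random member of $\mathcal W\setminus F_i$ at price $2^im^{-k}$. So $u=2^i(1-m^{-k})$.

A multiset that contains his own option gives him utility at most $u$. For any multiset of at most $k$ other options, sparsity provides some $W\in F_i$ that lies in the support of each nonempty option in it. With probability at least $m^{-k}$ all these draws equal $W$, so his expected value is at most $u$. The mechanism is therefore buy-$k$, and it earns $Lm^{-k}$.

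Here $\mathrm{BRev}\le2$. Under any item pricing, the sales of one fixed set earn at most $\mathrm{BRev}$, so $\mathrm{SRev}\le2^{n+1}$. For $k\le2^{n/4}$, the logarithm of the gap is at least
$$\Omega(m/k^2)-O(nk)=\Omega(2^{n/2}/n).\qquad∎$$
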